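\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=3cm]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\renewcommand\leq{\leqslant}
\renewcommand\geq{\geqslant}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\GL}{GL}

\title[Base sizes of classical groups on subspaces]{Base sizes of symplectic, unitary and orthogonal groups acting on subspaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{permutation group, base size, classical group, subspace action, Gram matrix}

\begin{document}

\begin{abstract}
For an almost simple symplectic, unitary or orthogonal group of dimension $n$ over an arbitrary finite field, we determine the base size of each subspace action on $k$-dimensional subspaces with $n\geq 4k+5$. When $n$ exceeds an absolute constant we do so for every $k$, apart from one family of orthogonal actions in which the base size is $2$ or $3$. The bases are found by prescribing the orbit of a spanning tuple through its Gram matrix.
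\end{abstract}

\maketitle

\section{Introduction}

A \textit{base} for a permutation group $G$ is a set of points whose pointwise stabiliser is trivial, and the least cardinality of such a set is the \textit{base size} $b(G)$. An almost simple primitive group has base size at most $7$ unless its action is \textit{standard}, which essentially means that it is an alternating or symmetric group acting on subsets or partitions, or a classical group acting on subspaces (cf.\ \cite{Bur,BLS}). This leaves the problem of computing the base sizes of the standard actions (cf.\ \cite[\S1]{MorSpi}). It has been solved for partitions \cite{MorSpi} and for subsets \cite{dVRD,MecSpi}. Here we consider the classical groups that preserve a form.

Let $V$ be a non-degenerate symplectic, unitary or orthogonal space of dimension $n\geq 9$ over $\mathbb{F}_q$ (so $q$ is a square in the unitary case). Let $\Omega(V)\leq I(V)\leq\Gamma(V)$ be the quasisimple classical group, the isometry group and the group of semisimilarities. Let $\mathrm{P}\Omega(V)\leq G\leq \mathrm{P}\Gamma(V)$, and write $\widehat G$ for the full preimage of $G$ in $\Gamma(V)$.

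Let $U$ be a subspace of dimension $k$, where $1\leq k\leq n/2$, that is totally singular, non-degenerate, or a non-singular $1$-space of an orthogonal space in characteristic $2$. If $U$ is non-degenerate and $V$ is not orthogonal, we take $k<n/2$. Let $X$ be the set of subspaces isometric to $U$; when $V$ is orthogonal and $U$ is totally singular with $n=2k$, let $X$ instead be one of the two $\Omega(V)$-orbits on such subspaces. We assume that $G$ preserves $X$, and $b(G)$ refers to this action. Define
$$
c=c(G):=\begin{cases}
0 & \text{if $V$ is symplectic,}\\
0 & \text{if $V$ is unitary and $\widehat G\cap I(V)\neq\Omega(V)$,}\\
2 & \text{if $V$ is orthogonal, $q\leq 3$ and $\widehat G\cap I(V)=\Omega(V)$,}\\
1 & \text{otherwise.}
\end{cases}
$$
Our first result covers the range in which $b(G)$ is unbounded.

\begin{thm}\label{thm:small}
If $n\geq 4k+5$, then $b(G)=\lceil (n-c)/k\rceil$.
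\end{thm}

In large dimensions we can remove the restriction on $k$.

\begin{thm}\label{thm:all}
There is an absolute constant $n_0$ such that the following hold for $n\geq n_0$.
\begin{itemize}
\item[(i)] If $U$ is totally singular, then $b(G)=\max\{4,\lceil (n-c)/k\rceil\}$, unless $n=2k$ and $V$ is unitary or orthogonal, in which case $b(G)=5$.
\item[(ii)] If $U$ is non-degenerate, then $b(G)=\max\{3,\lceil (n-c)/k\rceil\}$, unless $V$ is orthogonal and $n\leq 2k+c$, in which case $b(G)\in\{2,3\}$.
\end{itemize}
\end{thm}

We do not decide between the two values in the last case, nor do we compute $n_0$. Outside that case, the theorems give $b(G)$ for all $q$ and $G$, and for all but finitely many pairs $(n,k)$. Since $c(G)$ and $c(\mathrm{P}\Omega(V))$ differ by at most $1$, they have the following consequence.

\begin{cor}
If $n\geq\min\{4k+5,n_0\}$, then $b(G)\leq b(\mathrm{P}\Omega(V))+1$.
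\end{cor}

The best general bound known to us is that of Halasi, Liebeck and Mar\'oti \cite[Theorem 3.3]{HLM}, who proved that $b(\mathrm{P}\Omega(V))\leq n/k+11$ for primitive actions. Moscatiello and Roney-Dougal \cite{MRD} constructed small bases for $k\leq 2$, where Theorem \ref{thm:small} overlaps with their work, and Lee and Liebeck \cite{LeeLie} gave bounds for non-degenerate subspaces with $k$ close to $n/2$. Burness, Guralnick and Saxl \cite[Theorem 4]{BGS} studied the problem over algebraically closed fields, where the values $\lceil n/k\rceil$ and $\lceil (n-1)/k\rceil$ already appear. Their results give upper bounds for finite groups without field automorphisms, provided that $q$ is large in terms of $n$.

Our starting point is an idea of Fawcett and Praeger \cite{FP}. They computed the base size of $\GL_d(q)\wr L$ by identifying the orbits of $\GL_d(q)$ on spanning $m$-tuples with subspaces of $\mathbb{F}_q^m$. For $I(V)$, the invariant that plays this role is the form induced on $\mathbb{F}_q^m$, that is, the Gram matrix (cf.\ Lemma \ref{lemma:orbits}). We therefore write down Gram matrices with few symmetries, and only afterwards find subspaces realising them. We also borrow the use of two generators of a matrix algebra from \cite{HLM}, and the use of fixed point ratios from \cite{LS}.

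\begin{rem}
The arXiv version of \cite[Theorem 4]{BGS} lists the value $3$ for some actions on totally singular subspaces with $\lceil n/k\rceil=3$. By Lemma \ref{lemma:dim}, three such subspaces always have a stabiliser of positive dimension when $k\geq 2$, so these entries need amending. We make no use of that theorem.
\end{rem}

Section \ref{s:prelim} fixes notation and proves that $b(G)\geq\lceil (n-c)/k\rceil$. Theorem \ref{thm:small} is proved in Section \ref{s:gram}. The upper bounds of Theorem \ref{thm:all} are obtained in Sections \ref{s:thin} and \ref{s:singular}, and the remaining lower bounds in Section \ref{s:lower}.

\section{Preliminaries}\label{s:prelim}

We refer to \cite[Chapter 2]{KL} and \cite{Tay} for the basic theory of classical groups. Let $F:=\mathbb{F}_q$, and let $\zeta$ generate $F^\times$. A bar denotes the involutory automorphism of $F$ in the unitary case and the identity otherwise. Let $\eps:=-1$ in the symplectic case and $\eps:=1$ otherwise, and put $B^*:=\eps\overline{B}{}^T$ for a matrix $B$. Matrices act on row vectors. We write $E_{ab}$ for the matrix units, and $N:=\sum_a E_{a,a+1}$ for a nilpotent Jordan block of the appropriate size.

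A \textit{formed space} is a finite-dimensional $F$-space with a possibly degenerate form of the same kind as that of $V$. We write $\beta$ for the sesquilinear form. We let $Q$ be the quadratic form in the orthogonal case, and put $Q(v):=\beta(v,v)$ otherwise. The words \textit{radical} and \textit{non-degenerate} always refer to $\beta$. Each $g\in\Gamma(V)$ is $\sigma$-semilinear for some $\sigma\in\mathrm{Aut}(F)$, and there is $\lambda\in F^\times$ with $\beta(ug,vg)=\lambda\beta(u,v)^\sigma$ and $Q(vg)=\lambda Q(v)^\sigma$. When $g$ is under discussion, $\sigma$ and $\lambda$ have this meaning.

\begin{lemma}\label{lemma:embed}
A formed space $C$ with radical of dimension $t$ is isometric to a subspace of every non-degenerate formed space $Y$ with $\dim Y>\dim C+t$.
\end{lemma}

\begin{proof}
Adjoining $t$ vectors dual to a basis of the radical embeds $C$ in a non-degenerate space $C'$ of dimension $\dim C+t$. By the classification of forms over finite fields, $Y\cong C'\perp C''$ for some $C''$: in the orthogonal case, the type of the non-zero space $C''$ can be chosen to give the required discriminant or Arf invariant.
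\end{proof}

\begin{lemma}\label{lemma:plane}
Let $Y\leq V$ be non-degenerate, and let $Z$ have codimension at most $a$ in $Y$, where $\dim Y\geq 2a+3$. Then $Z$ contains a hyperbolic plane $H$, and $Q(v+H)=Q(V)$ for all $v\in V$.
\end{lemma}

\begin{proof}
The radical of $Z$ has dimension at most $a$. A complement to it in $Z$ is non-degenerate of dimension at least $3$, so it contains a hyperbolic plane $H$. We may assume that $v\in H^\perp$, and then $Q(v+H)=Q(v)+Q(H)=Q(V)$.
\end{proof}

The next lemma explains the definition of $c$.

\begin{lemma}\label{lemma:c}
\leavevmode
\begin{itemize}
\item[(i)] Every subspace of codimension $c+1$ is fixed pointwise by a non-scalar element of $\widehat G$. In particular, $b(G)\geq\lceil (n-c)/k\rceil$.
\item[(ii)] There is a subspace $W$ of codimension $c$ whose pointwise stabiliser in $\widehat G$ is trivial, and which contains a non-degenerate subspace $W_0$ of dimension at least $n-2$.
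\end{itemize}
\end{lemma}

\begin{proof}
If $T\leq V$ is non-degenerate, then the pointwise stabiliser of $T^\perp$ in $I(V)$ is $I(T)$. This is a complement to $\Omega(V)$ in $I(V)$ in the following two cases:
\begin{equation}\label{eqn:T}
\text{$V$ unitary, $\dim T=1$;}\qquad\text{$V$ orthogonal, $q\leq 3$, $T$ a hyperbolic plane.}
\end{equation}
For every other non-degenerate plane $T$ of an orthogonal space, the group $I(T)\cap\Omega(V)=\Omega_2^{\pm}(q)$ has order $(q\mp1)/\gcd(2,q-1)>1$.

(i) Let the subspace be $T^\perp$, where $\dim T=c+1$. If $T$ is non-degenerate and as in (\ref{eqn:T}), then $\widehat G\cap I(V)>\Omega(V)$ by the definition of $c$, so $\widehat G\cap I(T)\neq1$. In all other symplectic and unitary cases, $T$ contains a non-zero singular vector, and we use a transvection with this centre. For orthogonal $V$, it remains to consider $T$ of dimension $3$, or degenerate of dimension $2$. Then $T$ contains a singular vector $u\neq0$ and a vector $w\in u^\perp\setminus\langle u\rangle$, and we use the Eichler transformation
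$$v\mapsto v+\beta(v,u)w-\beta(v,w)u-Q(w)\beta(v,u)u,$$
which lies in $\Omega(V)$. Hence the members of a base span a subspace of dimension at least $n-c$.

(ii) An element of $\Gamma(V)$ fixing pointwise a subspace of dimension at least $n-2$ is a linear isometry. If $c=0$, take $W=V$. If $c=2$, or if $V$ is unitary and $c=1$, take $W=T^\perp$ with $T$ as in (\ref{eqn:T}). Otherwise $V$ is orthogonal and $c=1$, and we take $W=u^\perp$ with $u\neq0$ singular. An isometry $g$ fixing $W$ pointwise has the form $v\mapsto v+a\beta(v,u)u$. Since $Q(vg)=Q(v)+a\beta(v,u)^2$, we have $a=0$.
\end{proof}

We fix $W$ and $W_0$ as in Lemma \ref{lemma:c} from now on.

\begin{lemma}\label{lemma:spread}
If $g\in I(V)$ fixes a subspace $Y$ pointwise and preserves a subspace $U'$ with $U'\cap Y^\perp=0$, then $g$ fixes $U'$ pointwise.
\end{lemma}

\begin{proof}
For $u\in U'$, we have $ug-u\in U'\cap Y^\perp$.
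\end{proof}

\section{Gram matrices of spanning tuples}\label{s:gram}

The \textit{Gram data} of a tuple $(v_1,\ldots,v_m)$ are the matrix $(\beta(v_i,v_j))$ and the values $Q(v_i)$. The following standard fact is the analogue for isometry groups of \cite[Theorem 1.3]{FP}.

\begin{lemma}\label{lemma:orbits}
Let $Y$ be a non-degenerate formed space. Two $m$-tuples that both span $Y$, or are both linearly independent, lie in the same $I(Y)$-orbit if and only if they have the same Gram data.
\end{lemma}

\begin{proof}
For independent tuples this is Witt's lemma. The linear relations satisfied by a spanning tuple form the left kernel of its Gram matrix. So two spanning tuples with the same Gram data differ by an element of $\GL(Y)$, which is necessarily an isometry.
\end{proof}

We now prescribe Gram data that rigidify four copies of $U$.

\begin{lemma}\label{lemma:core}
There is a formed space $C=U_1\oplus U_2\oplus U_3\oplus U_4$, with each $U_i$ isometric to $U$ and with radical of dimension at most $2$, such that every semisimilarity of $C$ preserving each $U_i$ is a scalar.
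\end{lemma}

\begin{proof}
Let $D$ be the Gram matrix of a basis of $U$, which is either zero or invertible, and let $E:=E_{k1}$. Give each $U_i$ a basis with the same Gram data as this one. According as $D$ is zero or invertible, give $C$ the Gram matrix
$$
(B_{ij})=\begin{pmatrix}0&I&I&\zeta E\\ \eps I&0&I&N\\ \eps I&\eps I&0&I\\ (\zeta E)^*&\eps N^T&\eps I&0\end{pmatrix}
\quad\text{or}\quad
\begin{pmatrix}D&D&0&\zeta ED\\ D&D&D&ND\\ 0&D&D&D\\ (\zeta ED)^*&DN^T&D&D\end{pmatrix}.
$$

Replace the two blocks involving $E$ by zero, and let $(x_1,x_2,x_3,x_4)$ lie in the left kernel of the result. In the first case, block columns $1$ and $4$ give $x_3=-x_2$ and $x_2(N-I)=0$, so $x_2=x_3=0$. Columns $2$ and $3$ then give $x_4(N^T-I)=0$, so $x_4=x_1=0$. In the second case, columns $3$ and $4$ give $x_2(N-I)=0$, so $x_2=0$. Columns $1$ and $3$ give $x_1=0$ and $x_3=-x_4$, and column $2$ gives $x_4D(N^T-I)=0$, so $x_3=x_4=0$. The two replaced blocks have rank $1$, so the radical of $C$ has dimension at most $2$.

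Let $g$ preserve each $U_i$, with matrix $g_i$ on its basis. Then $g_iB_{ij}\overline{g}_j^{\,T}=\lambda B_{ij}^\sigma$. Put $J:=I$ in the first case and $J:=D$ in the second. Comparing the equations for the blocks equal to $J$ shows that the $g_i$ are all equal to one matrix $h$, and that $hJ\overline h{}^T=\lambda J^\sigma$. The blocks $B_{24}$ and $B_{14}$ now give $hN=Nh$ and $\zeta hE=\zeta^\sigma Eh$. So $N+\zeta E$ and $N+\zeta^\sigma E$ are conjugate. Their $k$th powers are $\zeta I$ and $\zeta^\sigma I$, so $\sigma=1$. Thus $h$ commutes with $N$ and $E$, and hence with every matrix unit $N^aEN^b$. Therefore $g$ is a scalar.
\end{proof}

Further members of $X$ can be added without wasting any dimension.

\begin{lemma}\label{lemma:extend}
Suppose that $n\geq 4k+5$ and $C\leq Y\leq W$, where $C$ is as in Lemma $\ref{lemma:core}$. Then there is $U'\in X$ with $U'\leq W$, $U'\cap C^\perp=0$ and $\dim(Y+U')=\min\{\dim Y+k,\dim W\}$.
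\end{lemma}

\begin{proof}
We choose in turn vectors $u_1,\ldots,u_k\in W$ that have the Gram data of a basis of $U$ and are independent modulo $C^\perp$. Suppose that $u_1,\ldots,u_j$ have been chosen, where $0\leq j<k$, and let $S$ be their span. Since
$$\dim(C\cap S^\perp)\geq 4k-j>j+2\geq\dim\bigl(C\cap(S+C^\perp)\bigr),$$
there is $w\in C\cap S^\perp$ outside $S+C^\perp$. The functionals $\beta(\cdot,u_1),\ldots,\beta(\cdot,u_j),\beta(\cdot,w)$ are then independent on $C$. If $Y+S\neq W$, add to this list a non-zero functional $f$ on $W$ vanishing on $Y+S$. As $f$ vanishes on $C$, the list is still independent on $W$.

Consider the vectors $v\in W$ for which each $\beta(v,u_i)$ has its required value, $\beta(v,w)=1$, and $f(v)=1$ if $f$ is present. They form a coset of a subspace $Z$ of codimension at most $k+1$ in $W$. Since $\dim W_0\geq 4k+3\geq 2(k+1)+3$, Lemma \ref{lemma:plane} applied to $Z\cap W_0$ shows that this coset contains a vector $u_{j+1}$ with the required value of $Q$. Now $u_{j+1}\notin S+C^\perp$, because $S+C^\perp\leq w^\perp$. Also $u_{j+1}\notin Y+S$ unless $Y+S=W$. Thus $U':=\langle u_1,\ldots,u_k\rangle$ has the stated properties.
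\end{proof}

\begin{proof}[Proof of Theorem $\ref{thm:small}$]
The lower bound is Lemma \ref{lemma:c}(i). Since $\dim W_0>4k+2$, Lemma \ref{lemma:embed} allows us to assume that $C\leq W_0$. Let $m:=\lceil(n-c)/k\rceil$. Repeated use of Lemma \ref{lemma:extend} gives $U_5,\ldots,U_m\in X$, each meeting $C^\perp$ trivially, such that $U_1+\cdots+U_m=W$.

Let $g\in\widehat G$ preserve every $U_i$. By Lemma \ref{lemma:core}, we may multiply $g$ by a scalar so that it fixes $C$ pointwise. Then $g\in I(V)$, and $g$ fixes $W$ pointwise by Lemma \ref{lemma:spread}. Hence $g=1$.
\end{proof}

\section{Thin stabilisers}\label{s:thin}

When $k$ is large, two or three subspaces can have so few symmetries on their span that one further random subspace removes them all. Call a group $T$ of semilinear transformations of $Y$ \textit{thin} if its linear elements commute with some $A\in\mathrm{End}(Y)$ for which $Y$ is generated by $8$ vectors as an $F[A]$-module. From now on, \textit{large} means larger than a suitable absolute constant.

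\begin{lemma}\label{lemma:random}
Let $Y\leq V$ be non-degenerate of large dimension $d$, let $T$ be a thin group on $Y$, and let $P\leq Y$ with $d/4\leq\dim P\leq 3d/4$. Then, for more than half of the elements $x\in I(Y)$, every element of $T$ preserving $Px$ is a scalar.
\end{lemma}

\begin{proof}
Choose $x\in I(Y)$ uniformly at random. Let $y_1,\ldots,y_{a+1}\in Y$ be independent, where $d\geq 2a+3$, and condition on $y_1x,\ldots,y_ax$. By Lemma \ref{lemma:orbits}, $y_{a+1}x$ is uniformly distributed over the vectors completing these to an independent tuple with the correct Gram data. By Lemma \ref{lemma:plane}, there are at least $q^{d-a-2}-q^a\geq q^{d-a-3}$ such vectors. So, for any $\Sigma\subseteq Y$,
\begin{equation}\label{eqn:prob}
\Pr(y_{a+1}x\in\Sigma\mid y_1x,\ldots,y_ax)\leq|\Sigma|\,q^{a+3-d}.
\end{equation}
The same holds for $x^{-1}$. Let $\delta:=1/528$ and $s:=\lfloor\delta d\rfloor$.

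First consider the linear elements $g=\mu+h$ of $T$ with $\mu\in F$ and $1\leq\operatorname{rank}h\leq s$. The image of $h$ is $A$-invariant, so it lies in $\ker f(A)$ for some monic polynomial $f$ of degree $s$. We have $\dim\ker f(A)=\dim\operatorname{coker}f(A)\leq 8s$, and $h$ is determined by the images of $8$ generators. Hence there are at most $q^{1+s+64s}$ such $g$. If $g$ preserves $Px$, then either $Px$ contains a non-zero vector of the image of $h$, or $P^\perp x$ contains the non-zero subspace $(\ker h)^\perp$. By (\ref{eqn:prob}), this has probability at most $q^{s+3-d/4}$. The total over these $g$ is at most $q^{4+66s-d/4}\leq q^{4-d/8}$.

Now let $g$ be any other non-scalar element of $T$. For each $\mu\in F$, the additive map $y\mapsto yg-\mu y$ has kernel of size at most $q^{(1-\delta)d}$. For linear $g$ this is our assumption. For non-linear $g$, the kernel has dimension at most $d$ over the fixed field of the associated automorphism, and so has size at most $q^{d/2}$.

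Put $j:=10/\delta$, take independent vectors $y_1,\ldots,y_{3j}\in P$, and let $L_a$ be the span of the vectors $y_ix$ and $y_ixg$ with $i\leq a$. Call $a\in\{0,\ldots,3j-1\}$ \textit{bad} if $\dim L_{a+1}<\dim L_a+2$. This requires $y:=y_{a+1}x$ to satisfy $y\in L_a$ or $yg\in L_a+\langle y\rangle$, and at most $q^{2a+2+(1-\delta)d}$ vectors do so. By (\ref{eqn:prob}), the probability that at least $j$ indices are bad is at most $2^{3j}q^{j(9j+2-\delta d)}$.

If fewer than $j$ indices are bad, then $\dim L_{3j}\geq 4j$, so we may extend $y_1x,\ldots,y_{3j}x$ to an independent tuple by vectors $w_1,\ldots,w_j\in L_{3j}$. If $g$ preserves $Px$, then $w_ix^{-1}\in P$ for all $i$. Conditional on $y_1x,\ldots,y_{3j}x$, this has probability at most $q^{j(4j+3-d/4)}$, by (\ref{eqn:prob}) for $x^{-1}$.

Thus, for large $d$, the element $g$ preserves $Px$ with probability at most $q^{-9d}$. Since $|T|\leq|\mathrm{Aut}(F)|\,q^{8d}\leq q^{8d+1}$, the probability that some non-scalar element of $T$ preserves $Px$ is at most $q^{4-d/8}+q^{1-d}<1/2$.
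\end{proof}

\begin{lemma}\label{lemma:complete}
Let $k$ be large, let $Y\leq V$ be non-degenerate with $2k-3\leq\dim Y\leq 3k$, and let $0\neq Z\leq Y^\perp$. If $\dim Y\leq 2k$, assume that $U$ is non-degenerate, and that either $\dim Y=2k$ or $\dim Z\leq 3$. Let $S\leq\Gamma(V)$ preserve $Y$ and induce a thin group on it. Then there are $\lceil(\dim Z)/k\rceil$ members of $X$ such that every element of $S$ preserving each of them acts as a scalar on $Y+Z$.
\end{lemma}

\begin{proof}
Choose $\lceil(\dim Z)/k\rceil$ linear maps $\psi_i\colon U\to Z$ whose images span $Z$. Let $C_i$ be the space $U$, with its form replaced by the original form minus the pullback along $\psi_i$.

By Lemma \ref{lemma:embed}, there is an injective isometry $\varphi_i\colon C_i\to Y$. Indeed, this is immediate if $\dim Y>2k$. If $U$ is non-degenerate and $\dim Z\leq3$, then the radical of $C_i$ has dimension at most $3$. If $\dim Y=2k$, it suffices that $\psi_i$ does not preserve $\beta$, which we can arrange by composing $\psi_i$ with an element of $\GL(U)$.

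Choose $x$ as in Lemma \ref{lemma:random} for $P:=U\varphi_1$, and let $U_i':=\{u\varphi_ix+u\psi_i:u\in U\}$. Then $U_i'\in X$ and $U_i'\cap Y^\perp=0$. If $g\in S$ preserves each $U_i'$, then it preserves the projection $Px$ of $U_1'$ to $Y$, so a scalar multiple of $g$ fixes $Y$ pointwise. By Lemma \ref{lemma:spread}, this multiple fixes each $U_i'$ pointwise, and hence also $Z$.
\end{proof}

For an invertible matrix $\Pi$, let $Y(\Pi)=M\oplus M'$ be the non-degenerate formed space in which $M$ and $M'$ are totally singular and $\Pi$ is the matrix of $\beta$ on $M\times M'$. If $\Pi$ is divided into $l\times l$ blocks, we write $M=\bigoplus M_i$ and $M'=\bigoplus M_i'$ accordingly, and put $H_i:=M_i\oplus M_i'$.

\begin{prop}\label{prop:nondeg}
If $U$ is non-degenerate and $k$ is large, then $b(G)\leq\max\{3,\lceil(n-c)/k\rceil\}$.
\end{prop}

\begin{proof}
Let $l:=\lfloor k/2\rfloor-1$. Then $U$ is the orthogonal sum of $l$ hyperbolic planes and a space $P$ of dimension $2$ or $3$. Let $\Pi:=\left(\begin{smallmatrix}I&I\\N&I\end{smallmatrix}\right)$, with $l\times l$ blocks. If $n>2k$, let $Y_0:=P_1\perp P_2$ with $P_i\cong P$; if $n=2k$, let $Y_0=P_1=P_2:=P$. Put $Y:=Y(\Pi)\perp Y_0$ and $U_i:=H_i\perp P_i$. Then $U_i\cong U$ and $Y=U_1+U_2$.

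The stabiliser of $U_1$ and $U_2$ commutes with $A:=\pi_1+\pi_2-1$, where $\pi_i$ is the orthogonal projection of $Y$ onto $U_i$. The map $A$ preserves $M$, $M'$ and $Y_0$. It acts on $M$ by $(a,b)\mapsto(bN,a)$, which is a single nilpotent Jordan block. Being self-adjoint, it is also a single Jordan block on $M'$. As $\dim Y_0\leq6$, the stabiliser is thin on $Y$.

If $n\leq 3k$, embed $Y$ in $V$ and let $Z:=Y^\perp$. Otherwise, embed $Y$ in $W_0$ and let $Z:=W\cap Y^\perp$. These embeddings exist by Lemma \ref{lemma:embed}. Now Lemma \ref{lemma:complete} gives a base of size at most $2+\lceil(\dim Z)/k\rceil$, as required.
\end{proof}

In what follows, $R$ is the companion matrix of an irreducible polynomial of degree $l\geq2$ over $F$. Note that $R$ and $R\pm I$ are invertible.

\begin{prop}\label{prop:ts1}
If $U$ is totally singular, $k$ is large and $n\geq 3k+2$, then $b(G)\leq\max\{4,\lceil(n-c)/k\rceil\}$.
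\end{prop}

\begin{proof}
Let $l:=\lfloor k/2\rfloor$ and $Y:=Y(\Pi)$, where
$$\Pi:=\begin{pmatrix}0&I&I\\I&0&I\\I&R&0\end{pmatrix}.$$
This matrix is invertible because $I+R$ is. If $k$ is even, let $Y_0:=0$ and $U_i:=H_i$. If $k$ is odd, let $Y_0$ have a basis of singular vectors $p_1,p_2,p_3$ with $\beta(p_i,p_j)=1$ for $i<j$, and let $U_i:=H_i\perp\langle p_i\rangle$. Then $Y\perp Y_0=U_1\oplus U_2\oplus U_3$ has radical of dimension at most $1$. The $U_i$ are totally singular of dimension $k$, and $\beta$ pairs any two of them perfectly.

Reading subscripts modulo $3$, let $A$ send $u\in U_i$ to the unique $u'\in U_{i+1}$ with $u-u'\perp U_{i+2}$. Every semisimilarity preserving the $U_i$ commutes with $A$. The map $A^3$ acts as $R$ on $M_1$, as $\overline R{}^{-T}$ on $M_1'$, and as $\pm1$ on $Y_0$. So $Y$ is the image of $A^6-1$, and it is generated by two vectors as an $F[A]$-module. Thus the stabiliser of the $U_i$ preserves $Y$ and is thin on it.

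If $n\leq4k$, embed $Y\perp Y_0$ in $V$ and put $W':=V$. Otherwise, embed it in $W_0$ and put $W':=W$. Let $Z$ be a complement to $Y_0$ in $W'\cap Y^\perp$. If $k$ is odd, we may assume that $Z\not\leq p_1^\perp$, by adding $p_2$ to a basis vector of $Z$ if necessary.

Add to $U_1,U_2,U_3$ the subspaces given by Lemma \ref{lemma:complete}, and let $g\in\widehat G$ preserve them all. After scaling, $g$ fixes $Y+Z$ pointwise. If $k$ is odd, then $g$ preserves each $\langle p_i\rangle=U_i\cap Y^\perp$, so by Lemma \ref{lemma:spread} it fixes $p_1$, and then $p_2$ and $p_3$. Hence $g$ fixes $W'$ pointwise, so $g=1$. We have used $3+\lceil(\dim W'-3k)/k\rceil$ subspaces, as required.
\end{proof}

\begin{prop}\label{prop:five}
If $U$ is totally singular, $k$ is large and $n=2k$, then $b(G)\leq5$.
\end{prop}

\begin{proof}
If $k$ is even, let $V_0=P_1=\cdots=P_4:=0$. If $k$ is odd, let $V_0\leq V$ be spanned by three mutually orthogonal hyperbolic pairs $(u_i,w_i)$, and let $P_1,\ldots,P_4$ be
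$$\langle u_1,u_2,u_3\rangle,\quad\langle u_1,w_2,w_3\rangle,\quad\langle w_1,u_2,w_3\rangle,\quad\langle w_1,w_2,u_3\rangle.$$
Write $V_0^\perp=M\oplus M'$ with $M$ and $M'$ totally singular, and identify $M$ with $F^l\oplus F^l$. Let $L_1,\ldots,L_4$ consist of the vectors of $M$ of the form $(a,0)$, $(0,a)$, $(a,a)$ and $(aR,a)$ respectively. The spaces $K_i:=L_i\oplus(M'\cap L_i^\perp)$ are totally singular and pairwise complementary in $V_0^\perp$. Put $U_i:=K_i\perp P_i$. The pairwise intersections of the $U_i$ have dimension congruent to $k$ modulo $2$, so after applying an isometry we may assume that each $U_i\in X$.

These intersections span $V_0$, so the stabiliser of the $U_i$ preserves $V_0$ and each $K_i$. Now $K_3$ is the graph of a map $K_1\to K_2$, and $K_4$ is the graph of a map $K_2\to K_1$. Let $A$ be the sum of these maps and the zero map on $V_0$. The stabiliser commutes with $A$, and $A^2$ acts on $K_1$ as $R\oplus\overline R{}^T$. So the stabiliser is thin on $V$. At least half of the elements of $I(V)$ preserve $X$, so Lemma \ref{lemma:random} with $Y=V$ and $P=U_1$ provides a fifth member of $X$ completing a base.
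\end{proof}

\section{Totally singular subspaces of large dimension}\label{s:singular}

In this section $U$ is totally singular. Let $r:=n-2k$, and write $V=(U_1\oplus U_2)\perp Z$, where $U_1$ and $U_2$ are totally singular of dimension $k$. Choose bases of $U_1$ and $U_2$ for which $\beta$ has matrix $I$ on $U_2\times U_1$.

Let $z_1,\ldots,z_r$ be a basis of $Z$, consisting of singular vectors if $V$ is unitary and $r\geq2$. If $r\geq1$, we may assume that one of the Gram data of this basis equals $1$; when $V$ is orthogonal and $r=1$, this is achieved by rescaling $Q$, which affects neither $G$ nor $X$. Let $\Phi$ be the upper triangular matrix with entries $Q(z_i)$ on the diagonal and $\beta(z_i,z_j)$ above it. If $V$ is unitary and $r=1$, let $\Phi:=(-\theta)$ instead, where $\theta+\overline\theta=-1$. In all cases $\Phi+\Phi^*$ is the Gram matrix of $Z$.

For a $k\times k$ matrix $B$ and a $k\times r$ matrix $\Psi$, let
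$$U(B,\Psi):=\{(x,xB,x\Psi):x\in F^k\}\leq U_1\oplus U_2\oplus Z.$$
A direct calculation shows that this subspace is totally singular whenever
\begin{equation}\label{eqn:B}
B=L-L^*-\Psi\Phi\overline\Psi{}^T
\end{equation}
for some matrix $L$. Let $g\in\Gamma(V)$ preserve $U_1$ and $U_2$, with matrices $h$, $h'$ and $z$ on $U_1$, $U_2$ and $Z$. Then $h'\overline h{}^T=\lambda I$, and $g$ preserves $U(B,\Psi)$ precisely when
\begin{equation}\label{eqn:stab}
hB\overline h{}^T=\lambda B^\sigma\quad\text{and}\quad h\Psi=\Psi^\sigma z.
\end{equation}

We need two facts about matrices. The first is the familiar rigidity of Kronecker's singular pencils.

\begin{lemma}\label{lemma:kron}
Let $J_3$ and $J_4$ be the $a\times(a+1)$ matrices $(0\ I)$ and $(I\ 0)$, or their transposes. If $yJ_i=J_iz$ for $i=3,4$, then $y$ and $z$ are scalar matrices with the same scalar.
\end{lemma}

\begin{proof}
By transposing, we may assume that we are in the first case. The equations say that $z$ is constant along each diagonal, that its first and last columns vanish off the main diagonal, and that $y$ is its leading $a\times a$ submatrix.
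\end{proof}

For the second, let $l:=\lfloor k/2\rfloor$ and $\Theta_i:=L_i-L_i^*$, where
$$L_3:=\sum_{a\text{ odd}}E_{a,a+1},\qquad L_4:=\zeta E_{1,2l}+\sum_{a\text{ even}}E_{a,a+1}.$$

\begin{lemma}\label{lemma:path}
Let $k\geq4$ and $\mu\in F$, and put $\Theta_3':=\Theta_3+\mu E_{kk}$ and $\Theta_4':=\Theta_4+\mu E_{11}$. Let $\sigma\in\mathrm{Aut}(F)$, and let $h\in\GL_k(q)$ have the same first and last columns as $I$. If $h\Theta_i'\overline h{}^T=(\Theta_i')^\sigma$ for $i=3,4$, then $h=I$ and $\sigma=1$.
\end{lemma}

\begin{proof}
Let $e_1,\ldots,e_k$ be the standard basis of $F^k$, and let $h':=\overline h{}^{-T}$. Then $h\Theta_i'=(\Theta_i')^\sigma h'$, the matrix $h'$ fixes $e_1$ and $e_k$, and $h$ preserves last coordinates. The left kernel of $\Theta_3'$ lies in $\langle e_k\rangle$. This gives two rules.
\begin{itemize}
\item[(a)] If $e_a\Theta_3'=\pm e_b$ and $e_bh'=e_b$, then $e_ah=e_a$.
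\item[(b)] If $e_a\Theta_4'=\pm e_b$ and $e_ah=e_a$, then $e_bh'=e_b$.
\end{itemize}
Applying (a) and (b) for $a=2,4,\ldots,2l-2$ in turn shows that $h'$ fixes $e_3,e_5,\ldots,e_{2l-1}$.

Next, $h'$ fixes $e_{2l}$. This is given if $k$ is even. If $k$ is odd, then $e_kh\Theta_3'=\mu^\sigma e_k$, which forces $e_kh\in\langle e_k\rangle$. So $e_kh=e_k$, and (b) applies with $a=k$.

Applying (a) and (b) for $a=2l-1,2l-3,\ldots,3$ now shows that $h'$ fixes $e_{2l-2},\ldots,e_2$. Hence $h=I$. The $(1,2l)$-entry of $\Theta_4'$ is $\zeta$, so $\sigma=1$.
\end{proof}

\begin{prop}\label{prop:ts2}
Let $k\geq4$. If $2k<n\leq3k+1$, or if $V$ is symplectic and $n=2k$, then $b(G)\leq4$.
\end{prop}

\begin{proof}
Suppose first that $1\leq r\leq k+1$. Choose $d\in\{r-1,r+1\}$ with $2\leq d\leq k$, and let $J_3,J_4$ be the $d\times r$ matrices of Lemma \ref{lemma:kron}. Let $\rho$ be the $k\times d$ matrix formed by columns $1,\ldots,d-1$ and $k$ of $I$. For $i=3,4$, put
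$$\Psi_i:=\rho J_i,\qquad B_i:=\Theta_i-\Psi_i\Phi\Psi_i^T,\qquad U_i:=U(B_i,\Psi_i)\in X.$$
Let $g\in\widehat G$ preserve $U_1,\ldots,U_4$. By (\ref{eqn:stab}), $h$ preserves the common left kernel of $\Psi_3$ and $\Psi_4$, which is the left kernel of $\rho$. So $h\rho=\rho y$ for some $y$, and $yJ_i=J_iz$. By Lemma \ref{lemma:kron}, we may scale $g$ so that $z=I$ and $h\rho=\rho$.

Now $g$ fixes each $z_i$, so $\lambda=1$ and $\sigma$ fixes the Gram data of $z_1,\ldots,z_r$. Unless $V$ is unitary and $r=1$, it follows that $\Phi^\sigma=\Phi$, so (\ref{eqn:stab}) gives $h\Theta_i\overline h{}^T=\Theta_i^\sigma$. In the excluded case, $B_3=\Theta_3+\theta E_{kk}$ and $B_4=\Theta_4+\theta E_{11}$. Either way Lemma \ref{lemma:path} applies, and $g=1$.

Now let $V$ be symplectic and $r=0$, so that $U(B,0)$ is totally singular for every symmetric $B$. Let $f:=(t-\zeta)^k$ if $q$ is odd, and let $f$ be the minimal polynomial over $F$ of a primitive element of $\mathbb{F}_{q^k}$ if $q$ is even. In both cases $f^\sigma=f$ implies $\sigma=1$. Identify $F^k$ with $F[t]/(f)$, and let $\tau$ pick out the coefficient of $t^{k-1}$. Let $B_3$ and $B_4$ be the matrices of the symmetric forms $\tau(xy)$ and $\tau(txy)$. Then $B_3$ is invertible, and $B_4B_3^{-1}$ is multiplication by $t$.

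Let $g$ preserve $U_1$, $U_2$, $U(B_3,0)$ and $U(B_4,0)$. By (\ref{eqn:stab}), $h$ conjugates $B_4B_3^{-1}$ to its image under $\sigma$. So $\sigma=1$ and $h$ is multiplication by some $a\in F[t]/(f)$, where $a^2=\lambda$. If $q$ is even, then $F[t]/(f)$ is a field, so $a\in F$. If $q$ is odd, let $a_0\in F$ be the residue of $a$ modulo $t-\zeta$. Then $(a-a_0)(a+a_0)=0$ and $a+a_0$ is a unit, so again $a\in F$. Thus $h=h'=aI$.
\end{proof}

\section{Lower bounds}\label{s:lower}

The cases in which Lemma \ref{lemma:c} does not give the lower bound of Theorem \ref{thm:all} are covered by the following list, in which we must show that no $m$ members of $X$ form a base.
\begin{itemize}
\item[(A)] $m=3$, $U$ is totally singular, $n\leq3k+2$, and $n>2k$ if $V$ is orthogonal.
\item[(B)] $m=4$, $U$ is totally singular, $n=2k$, and $V$ is unitary or orthogonal.
\item[(C)] $m=2$, $U$ is non-degenerate, $n=2k+1$, and $V$ is unitary.
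\end{itemize}
Let $q_0:=\sqrt q$ in the unitary case and $q_0:=q$ otherwise, and let $K$ be an algebraic closure of $\mathbb{F}_{q_0}$. Then $I(V)$ is the group of $\mathbb{F}_{q_0}$-points of the isometry group $\mathbf I$ of $V\otimes_{\mathbb{F}_{q_0}}K$. In each of (A)--(C), the set $X$ lies in an irreducible variety $\mathbf X$ on which $\mathbf I^\circ$ is transitive. In the unitary case, $V\otimes K$ is a pair of dual spaces and $\mathbf I=\GL_n(K)$. Lemma \ref{lemma:orbits} remains valid over $K$, where in the unitary case spanning and independence refer to both components. We refer to \cite{MT} for facts about algebraic groups.

\begin{lemma}\label{lemma:dim}
In cases {\rm (A)--(C)}, the stabiliser in $\mathbf I$ of any point of $\mathbf X^m$ has dimension at least $\lfloor k/2\rfloor$.
\end{lemma}

\begin{proof}
The dimension of the stabiliser is upper semicontinuous, so it suffices to prove the bound on a non-empty open subset of $\mathbf X^m$.

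(A) Consider the triples $(U_1,U_2,U_3)$ whose span has dimension $\min\{n,3k\}$. Such triples exist, as we see by taking $\Psi$ of maximal rank in (\ref{eqn:B}). Bases of the $U_i$ together form a spanning or independent tuple, whose Gram data amount to three $k\times k$ blocks $B_{12},B_{13},B_{23}$. By Lemma \ref{lemma:orbits}, every change of the three bases that preserves these blocks is induced by an element of the stabiliser.

The group of all changes of the three bases has the same dimension as the space of all triples of blocks on which it acts. When the blocks are invertible, the characteristic polynomial of
$$B_{13}B_{23}^{-1}B_{21}B_{31}^{-1}B_{32}B_{12}^{-1},\qquad\text{where }B_{ji}=B_{ij}^*,$$
is constant on orbits. Take $B_{12}=B_{13}=I$, and let $B_{23}$ be the direct sum of $\lfloor k/2\rfloor$ matrices $\left(\begin{smallmatrix}0&1\\t_i&0\end{smallmatrix}\right)$, together with $(1)$ if $k$ is odd. The polynomial then has the roots $\eps/t_i$, so it varies in a family of dimension at least $\lfloor k/2\rfloor$. Hence the generic orbits on triples of blocks, and therefore all orbits, have codimension at least $\lfloor k/2\rfloor$. The bound follows.

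(B) If $V$ is orthogonal, then $\dim\mathbf I-4\dim\mathbf X=k(2k-1)-2k(k-1)=k$. If $V$ is unitary, then $\mathbf X$ is the variety of $k$-subspaces of $K^k\oplus K^k$. A generic quadruple is equivalent to the two summands, the diagonal and the graph of a $k\times k$ matrix. Its stabiliser is the centraliser of this matrix, which has dimension at least $k$.

(C) Here $\mathbf X$ is the variety of idempotent $n\times n$ matrices of rank $k$. For idempotents $\pi$ and $\pi'$, the matrix $(\pi-\pi')^2$ commutes with both. It generically has at least $k$ distinct eigenvalues, as we see from a direct sum of $k$ pairs of $2\times2$ idempotents. The invertible polynomials in this matrix then form a subgroup of the stabiliser of dimension at least $k$.
\end{proof}

A split torus over $\mathbb{F}_2$ has no non-trivial rational points, so a further argument is needed to pass to the finite group.

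\begin{prop}\label{prop:lower}
In cases {\rm (A)--(C)}, if $k$ is large, then $b(G)>m$.
\end{prop}

\begin{proof}
Suppose that $U_1,\ldots,U_m$ form a base, and let $S$ be their stabiliser in $I(V)$. Then $S\cap\Omega(V)$ consists of scalars, so $|S|\leq(q_0+1)^2\leq q_0^4$.

Let $\mathbf S$ be the identity component of the stabiliser in $\mathbf I$. It is defined over $\mathbb{F}_{q_0}$, so by Lang's theorem it has a Borel subgroup defined over $\mathbb{F}_{q_0}$, containing a maximal torus $\mathbf T$ defined over $\mathbb{F}_{q_0}$. Let $u$ be the dimension of the unipotent radical of this Borel subgroup. Then
$$\dim\mathbf S\leq2u+\dim\mathbf T\quad\text{and}\quad q_0^u\,|\mathbf T(\mathbb{F}_{q_0})|\leq|S|.$$
So $u\leq4$, and $\dim\mathbf T\geq\lfloor k/2\rfloor-8$ by Lemma \ref{lemma:dim}.

The order of $\mathbf T(\mathbb{F}_{q_0})$ is a product of cyclotomic polynomials of total degree $\dim\mathbf T$, evaluated at $q_0$, and the multiplicity of $t-1$ is the split rank of $\mathbf T$. In particular, $(q_0-1)^{\dim\mathbf T}\leq(q_0+1)^2$, so $q_0=2$ as $k$ is large. The value at $2$ of the $d$th cyclotomic polynomial is at least $3$ for $d\geq2$, and tends to infinity with $d$. Since $|S|\leq9$, the maximal split subtorus of $\mathbf T$ has bounded codimension, and hence has rank at least $k/3$.

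The weight spaces $V_\chi$ of this split torus are $F$-subspaces of $V$. The space $V$ is the orthogonal sum of the zero weight space and at least $k/3$ non-zero spaces $V_\chi\oplus V_{-\chi}$, and each $U_i$ is the sum of its intersections with these summands. Since $n\leq4k$, at least $k/6$ of the summands have dimension at most $24$. As $q\leq4$, there are only boundedly many isomorphism types of formed spaces of dimension at most $24$ with $m$ distinguished subspaces. So three of the summands have the same type. Permuting them gives a subgroup $\mathrm{Sym}(3)$ of $S$. Its elements of order $3$ are non-scalar, and they lie in $\Omega(V)$ because $I(V)/\Omega(V)$ is abelian. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem $\ref{thm:all}$]
Choose $k_0$ so that the propositions of Sections \ref{s:thin}--\ref{s:lower} hold for $k\geq k_0$, and let $n_0:=4k_0+5$. If $k<k_0$, then Theorem \ref{thm:small} applies, and $\lceil(n-c)/k\rceil\geq5$. So assume that $k\geq k_0$.

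(i) The upper bound is Proposition \ref{prop:five} if $n=2k$ and $V$ is not symplectic. Otherwise, it is Proposition \ref{prop:ts2} if $n\leq3k+1$, and Proposition \ref{prop:ts1} if $n\geq3k+2$. The lower bound follows from Lemma \ref{lemma:c}(i) if $n>3k+2$, and from cases (A) and (B) of Proposition \ref{prop:lower} if $n\leq3k+2$.

(ii) The upper bound is Proposition \ref{prop:nondeg}. If $n>2k+c$, then the lower bound is Lemma \ref{lemma:c}(i). If $n\leq2k+c$, then either we are in case (C) and Proposition \ref{prop:lower} gives $b(G)\geq3$, or $V$ is orthogonal and Lemma \ref{lemma:c}(i) gives $b(G)\geq2$.
\end{proof}

\end{document}
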